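\documentclass[preprint,aps,showpacs,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{\large Scalar leptoquarks and a sum rule for CP violation in rare $B$ meson decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the direct CP violation in $B\to\pi\mu^+\mu^-$ and the isospin asymmetry in
$B\to K\mu^+\mu^-$ in scalar leptoquark models. Existing predictions of the CP asymmetry need a
model of the $B$ meson distribution amplitudes or of the light resonances. We show that the
dominant, weak annihilation part of the CP-odd rate difference obeys a sum rule when it is
integrated over low $q^2$, including the $\rho$ and $\omega$ peaks. The sum rule follows from
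charge conservation and is normalized by $f_Bf_\pi$. It has no tree-level power corrections of any
order, and we obtain its ${\cal O}(\alpha_s)$ term in closed form. For $0.1<q^2<6~{\rm GeV}^2$ we
find ${\rm BR}(B^-)-{\rm BR}(B^+)=-(2.4\pm0.5)\times10^{-9}$ in the standard model, for
$f_+(0)=0.26$, with a leptoquark correction linear in the couplings. We also bound the isospin
asymmetry for arbitrary complex couplings, and find that these leptoquarks cannot produce an
isospin anomaly.
\end{abstract}
\pacs{13.20.He, 11.55.Hx, 14.80.Sv}
\maketitle

\section{Introduction}

Semileptonic $B$ decays driven by $b\to(s,d)l^+l^-$ are loop suppressed in the standard model (SM),
so that the tree-level exchange of a heavy leptoquark (LQ) can compete with them. Sahoo and Mohanta
\cite{sm} examined this possibility for the scalar leptoquarks $X(3,2,7/6)$ and $X(3,2,1/6)$. They
predicted the rates, CP asymmetries and isospin asymmetries of $B\to(K,\pi)\mu^+\mu^-$ with couplings
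allowed by $B_{s,d}\to\mu^+\mu^-$. They concluded that the anomalies then seen in $B\to Kl^+l^-$,
including that in the isospin asymmetry, could be accommodated.

The experimental situation has changed since. The ratio $R_K$ now agrees with unity \cite{rk}, and
the $4\sigma$ isospin effect \cite{iso12} fell to $1.5\sigma$ with more data \cite{iso14}. On the
other hand, LHCb has recently measured the CP asymmetry of $B^\pm\to\pi^\pm\mu^+\mu^-$ in bins of the
dimuon mass squared $q^2$ \cite{lhcb26}. The lowest bins cover the range from $0.1$ to
$8~{\rm GeV}^2$ without a gap, and so contain the $\rho$ and $\omega$.

To turn this measurement into a statement on new physics one must know the strong phase. At low
$q^2$ it comes mainly from weak annihilation \cite{bfs,hou}, which in QCD factorization is a
convolution with a poorly known light-cone distribution amplitude (LCDA) of the $B$ meson.
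Ref.~\cite{sm} used the leading-order annihilation kernel and an exponential LCDA. The most advanced
calculations include the one-loop kernels \cite{huang1} and the three-particle LCDA \cite{huang2}.
They still need a model for the shapes of these functions, and they do not apply in the resonance
region. Dispersive analyses \cite{hkr,marshall} and form factor models \cite{guevara} cover that
region by parametrizing the spectrum. The $U$-spin relation of Ref.~\cite{kamenik} connects the
pion and kaon modes, but does not fix either of them.

In this paper we show that no such model is needed for the integral of the annihilation term. The
CP-odd rate difference is linear in the absorptive part of a $B\to\gamma^*$ form factor, and the
dispersive integral of that form factor counts the charge of the spectator quark. We derive this sum
rule, show that all its tree-level power corrections vanish, and calculate its ${\cal O}(\alpha_s)$
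correction with the full dependence on $q^2/M_B^2$. We also replace the parameter scan of
Ref.~\cite{sm} for the isospin asymmetry by bounds valid for all couplings.

Several ingredients are taken from earlier work. Ward identities for annihilation amplitudes were
used in Refs.~\cite{gp,kw,lz}, and the expansion in local operators at large $q^2$ in
Refs.~\cite{gnr,bbf}. The $B\to\gamma^*$ form factors have been studied in factorization
\cite{bbrv,www} and with dispersion relations \cite{kzkv}. Global duality for the quark-loop part of
the CP asymmetry was discussed in Ref.~\cite{ks}. At leading order and leading power, our sum rule
reduces to the normalization of the LCDA $\phi_-$ in the formulae of Ref.~\cite{bfs}. That
normalization diverges beyond leading order \cite{gn,bf}, and those formulae fail at the resonances.
The derivation below has neither difficulty. To our knowledge the sum rule and its use for the CP
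asymmetry have not been given before.

The effective Hamiltonian and the leptoquark contributions are collected in Section II. Section III
deals with the isospin asymmetry of $B\to Kl^+l^-$. We derive the sum rule in Section IV, apply it to
$B\to\pi l^+l^-$ in Section V, and conclude in Section VI. The loop calculation and a check of it are
given in two appendices.

\section{Effective Hamiltonian for $b\to(s,d)l^+l^-$ transitions}

For $q=s,d$ and $\lambda_i=V_{ib}V_{iq}^*$, we use the SM Hamiltonian in the basis of
Refs.~\cite{bfs,hou},
\bea
{\cal H}_{eff}&=&-\frac{G_F}{\sqrt2}\left[\lambda_t{\cal H}^{(t)}+\lambda_u{\cal H}^{(u)}\right]+h.c.\;,\nn\\
{\cal H}^{(t)}&=&\sum_{i=1}^2C_iO_i^c+\sum_{i=3}^{10}C_iO_i\;,\qquad
{\cal H}^{(u)}=\sum_{i=1}^2C_i(O_i^c-O_i^u)\;.
\eea
Here $O_2^u=(\bar qu)_{V-A}(\bar ub)_{V-A}$ and
$O_9=(\alpha/2\pi)[\bar q\gamma^\mu(1-\gamma_5)b][\bar l\gamma_\mu l]$, while $O_{10}$ contains the
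axial lepton current. At $\mu=4.6$ GeV one has $C_1=-0.300$, $C_2=1.008$ and $C_{10}=-4.245$
\cite{hou}.

\subsection{Contributions of the scalar leptoquarks}

Exchange of a leptoquark of mass $M_S$ \cite{wise,sm} gives
\bea
X(3,2,7/6):&&\quad C_9^{NP}=C_{10}^{NP}=y\;,\nn\\
X(3,2,1/6):&&\quad C_9^{\prime NP}=-C_{10}^{\prime NP}=y\;,\qquad
|y|=\frac{\pi}{2\sqrt2G_F\alpha|\lambda_t|}\frac{|\lambda^{b\mu}\lambda^{q\mu}|}{M_S^2}\;.
\eea
The primed operators have a right-handed quark current, and $\lambda^{q\mu}$ are the leptoquark
couplings. We treat $y$ as an arbitrary complex number. For $b\to d$, the value $|y|=1$ corresponds
to $|\lambda^{b\mu}\lambda^{d\mu}|/M_S^2=6.8\times10^{-10}~{\rm GeV}^{-2}$.

We write $s=q^2$, $M=M_B$ and $r=\lambda_u/\lambda_t$, and neglect the muon mass. The differential
branching ratio of $\bar B\to P\mu^+\mu^-$, for $P=\pi^-,K^-,\bar K^0$, is \cite{hou}
\be
\frac{d{\rm BR}}{ds}=N|\lambda_t|^2k_P^3\left(|V|^2+|A|^2\right),\qquad
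N=\frac{\tau_BG_F^2\alpha^2M^3}{1536\pi^5}\;,\label{rate}
\ee
where $k_P=2|{\bf p}_P|/M$ and
\be
V=f_+(c+y)+rU\;,\qquad A=f_+(C_{10}\pm y)\;.\label{VA}
\ee
The upper sign refers to $X(3,2,7/6)$ and the lower sign to $X(3,2,1/6)$. The function $c(s)$ is
the effective coefficient ${\cal C}_{9,P}^{(t)}$ of Ref.~\cite{hou}, and
$U(s)=f_+(s)\,{\cal C}_{9,P}^{(u)}(s)$. They contain all non-local hadronic effects and do not
depend on $y$. In QCD factorization $c$ is almost real and constant, $c\simeq3.95$, for
$2<s<6~{\rm GeV}^2$ \cite{hou}. The CP conjugate mode follows from $r\to r^*$ and $y\to y^*$.

\section{$B\to Kl^+l^-$ process}

We begin with the CP-averaged isospin asymmetry in a given $q^2$ bin,
\be
A_I=\frac{\Gamma(B^0\to K^0\mu^+\mu^-)-\Gamma(B^+\to K^+\mu^+\mu^-)}
{\Gamma(B^0\to K^0\mu^+\mu^-)+\Gamma(B^+\to K^+\mu^+\mu^-)}\;.
\ee
In the isospin limit the two modes have the same $f_+$. We can therefore write their vector
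amplitudes as $v+\delta$ and $v-\delta$, where $\delta$ is independent of $y$. Let $\eta=\pm1$ label
$\bar B$ and $B$ decays, and define
\be
\langle g,h\rangle=\sum_{\eta=\pm1}\int_{\rm bin}ds\,k_K^3\,\re(g_\eta^*h_\eta)\;,\qquad
\|g\|^2=\langle g,g\rangle\;.
\ee
By Eq.~(\ref{VA}), the axial amplitude is $\pm(v-d)$, where $d$ is also independent of $y$. Apart
from the small $\lambda_u$ term, $d=f_+(c\mp C_{10})$. Hence, to all orders in QCD,
\be
A_I=\frac{2\langle v,\delta\rangle}{\Gamma}\;,\qquad
\Gamma=\|v\|^2+\|v-d\|^2+\|\delta\|^2\;.\label{AI}
\ee
For any real $t\neq0$, completing the square gives
\be
2\langle v,\delta\rangle-t\Gamma=-2t\left\|v-\frac{\delta+td}{2t}\right\|^2
+\frac{\|\delta\|^2+2t\langle d,\delta\rangle-t^2(\|d\|^2+2\|\delta\|^2)}{2t}\;.\label{square}
\ee
The last term has one positive root $t_+$ and one negative root $t_-$. At these roots the left-hand
side is non-positive and non-negative, respectively. Thus, for every value of the coupling,
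\be
t_-\leq A_I\leq t_+\;,\qquad
t_\pm=\frac{\langle d,\delta\rangle\pm\sqrt{\langle d,\delta\rangle^2
+\|\delta\|^2(\|d\|^2+2\|\delta\|^2)}}{\|d\|^2+2\|\delta\|^2}\;.\label{tpm}
\ee
In particular, $|A_I|\leq(1+\sqrt2)\|\delta\|/\|d\|$.

A sharper form holds when $c$ is taken real and constant in the bin, and $\|\delta\|^2$ is dropped
from $\Gamma$. Then $v$ ranges over the real plane spanned by $f_+$ and $i\eta f_+$, and this plane
contains $d$. Only the components of $\delta$ in the plane matter,
\be
\delta_1=\langle f_+,\delta\rangle/\|f_+\|^2\;,\qquad
\delta_2=\langle i\eta f_+,\delta\rangle/\|f_+\|^2\;,
\ee
and the square in Eq.~(\ref{square}) can be made to vanish. The SM value is
$A_I^{SM}=2c\,\delta_1/(c^2+C_{10}^2)$. For $X(3,2,7/6)$, the range of $A_I/A_I^{SM}$ is therefore
exactly the interval with end points
\be
\frac{c^2+C_{10}^2}{2c\,(c-C_{10})}\left(1\pm\sqrt{2+\delta_2^2/\delta_1^2}\right).\label{range}
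\ee
The prefactor equals $0.52$, so the interval is $[-0.22,\,1.25]$ for $\delta_2=0$. The component
$\delta_2$ arises only through $\im r$, whose magnitude is about $0.02$ for $b\to s$. The amplitudes
of Refs.~\cite{hou,huang1} indicate $|\delta_2/\delta_1|\lesssim1/2$, which widens the interval at
most to $[-0.26,\,1.30]$.

For $X(3,2,1/6)$ the norm of $d$ is small, since $c+C_{10}\simeq-0.3$. In this case a large
asymmetry requires a small rate. Indeed, $\Gamma\geq2\|v-d/2\|^2$, and the Schwarz inequality gives
\be
|A_I|\leq\frac{\sqrt{2\Gamma}+\|d\|}{\Gamma}\,\|\delta\|\;.
\ee
With the approximations used for Eq.~(\ref{range}), this implies $|A_I/A_I^{SM}|\leq1.6$ as long as
the rate is at least $60\%$ of its SM value.

The next-to-leading order prediction in the bin $[2,4]~{\rm GeV}^2$ is
$A_I^{SM}=(-0.74^{+0.21}_{-0.12})\%$ \cite{huang1}. For its central value, $X(3,2,7/6)$ allows only
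$-1.0\%\leq A_I\leq0.2\%$, and $X(3,2,1/6)$ only $|A_I|\leq1.2\%$. The small shifts tabulated in
Ref.~\cite{sm}, between $0.8$ and $1.2$ times their SM value, lie within Eq.~(\ref{range}). However,
no choice of couplings can explain a large isospin asymmetry. The isospin-violating amplitude
$\delta$ is a SM effect, and the leptoquark changes only the amplitudes with which it is compared.

\section{Weak annihilation in the $B\to\pi\gamma^*$ process}

\subsection{Ward identities}

We now consider $B^-(P)\to\pi^-(p)\gamma^*(q)$, neglecting the light quark masses and $m_\pi^2/M^2$.
The annihilation of the $b\bar u$ pair is colour allowed. Its amplitude factorizes with the
coefficient
\be
a_1=C_2+\frac{\alpha_s}{4\pi}\frac{C_F}{2N_c}C_1\left(-\frac{45}{2}-3\pi i\right)
\simeq1.03+0.01\,i\;.
\ee
This is the non-factorizable vertex correction of Ref.~\cite{huang1} at $\mu=m_b$, averaged with the
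asymptotic pion LCDA. The other non-factorizable terms proportional to the spectator charge are at
the percent level \cite{hou,huang1}. We take $a_1=1.03\pm0.04$.

The vector currents in $O_2^u$ drop out by parity. For the axial currents
$J^\nu=\bar u\gamma^\nu\gamma_5b$ and $K^\nu=\bar d\gamma^\nu\gamma_5u$ we use
$\langle0|J^\nu|B^-\rangle=if_BP^\nu$ and $\langle\pi^-|K^\nu|0\rangle=-if_\pi p^\nu$. With $j^\mu$
the electromagnetic current, the factorized amplitude is
\bea
W^\mu&=&-if_\pi\,p_\nu T_B^{\mu\nu}+if_B\,P_\nu T_\pi^{\mu\nu}\;,\nn\\
T_B^{\mu\nu}&=&i\int d^4x\,e^{iqx}\langle0|T\,j^\mu(x)J^\nu(0)|B^-\rangle\;,\nn\\
T_\pi^{\mu\nu}&=&i\int d^4x\,e^{iqx}\langle\pi^-|T\,j^\mu(x)K^\nu(0)|0\rangle\;.
\eea
The divergences of the currents are $\partial_\nu K^\nu=0$ and
$\partial_\nu J^\nu=m_b\bar u\,i\gamma_5b$. Their charges satisfy
$[\int d^3x\,J^0,j^\mu]=Q_BJ^\mu$ and $[\int d^3x\,K^0,j^\mu]=-Q_BK^\mu$, where $Q_B=Q_b-Q_u=-1$.
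Translating the weak current away from the origin and integrating by parts, we obtain
\be
p_\nu T_B^{\mu\nu}=i\Pi^\mu-iQ_Bf_BP^\mu\;,\qquad P_\nu T_\pi^{\mu\nu}=iQ_Bf_\pi p^\mu\;,
\ee
where
\be
\Pi^\mu=i\int d^4x\,e^{iqx}\langle0|T\,j^\mu(x)\,m_b\bar u\,i\gamma_5b(0)|B^-\rangle\;.
\ee
It follows that $W^\mu=f_\pi[\Pi^\mu-Q_Bf_B(P+p)^\mu]$. The structure of the pion has dropped out.

We separate the $b$-quark part of $j^\mu$ from the rest, and define two form factors at $p^2=0$ by
\be
\Pi^\mu=f_B\left[Q_bF_b(s)-Q_uF(s)\right](P+p)^\mu+(\ldots)\,q^\mu\;.
\ee
Current conservation gives $q_\mu\Pi^\mu=(Q_b-Q_u)f_BM^2$, and it holds for each flavour separately.
Since $q\cdot(P+p)=M^2$ and the coefficient of $q^\mu$ has no pole at $s=0$, we have
\be
F_b(0)=F(0)=1\;.\label{norm}
\ee
Attaching the photon to the lepton pair and comparing with the matrix element of $O_9$, we find
\be
U_{\rm ann}(s)=\frac{8\pi^2a_1f_Bf_\pi}{s}\Big[Q_b\,(F_b(s)-1)-Q_u\,(F(s)-1)\Big]\;.\label{Uann}
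\ee
At leading order and leading power $F_b=1$ and
\be
F(s)=\int_0^\infty d\omega\,\frac{\omega\,\phi_-(\omega)}{\omega-s/M-i0}\;,\label{FLO}
\ee
and Eq.~(\ref{Uann}) then reproduces the annihilation term of Refs.~\cite{bfs,hou,sm}.

\subsection{The sum rule}

The form factor $F_b$ has no absorptive part below the $\Upsilon$, apart from Zweig-suppressed
terms. For $F$ we make the two standard assumptions of a finite-energy sum rule. The first is that
$F$ is real analytic for $|s|\leq s_0$, except for the cut starting at $4m_\pi^2$, as in the
dispersive treatment of Ref.~\cite{kzkv}. No cut in the weak-current channel is open, because
$p^2=0$. The second is that $F$ can be replaced by its operator product expansion (OPE) on the
circle $|s|=s_0$, for $s_0\gg M\Lambda_{QCD}$.

Cauchy's theorem for $F(s)/s$, together with Eq.~(\ref{norm}), gives
\be
\Sigma(s_0)\equiv\frac1\pi\int_{4m_\pi^2}^{s_0}\frac{ds}{s}\,\im F(s)=1-\overline F\;,\qquad
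\overline F=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,F(-s_0e^{i\theta})\;.\label{fesr}
\ee
For real $a_1$, Eq.~(\ref{Uann}) then yields
\be
\int_{4m_\pi^2}^{s_0}ds\,\im U_{\rm ann}(s)=-\frac{16\pi^3}{3}\,a_1f_Bf_\pi\,\Sigma(s_0)\;.\label{sumU}
\ee

We first show that $\overline F=0$ at order $\alpha_s^0$, to all orders in the power expansion. At
this order the two currents are joined by a massless quark propagator in the soft gluon field.
Expanding it at the weak vertex gives, up to constant factors, the operators
\be
\bar u\,\gamma^\mu\frac{\sla q}{s}\left(\gamma\cdot\overleftarrow D\,\frac{\sla q}{s}\right)^n
\gamma_5\,b\;,\qquad n=0,1,2,\ldots\;,\label{ops}
\ee
where $b$ is the field of full QCD. The gluon field strengths are included as commutators of the
derivatives. The $n$th term is homogeneous of degree $-(n+1)$ in $q$, and its matrix element is a
tensor built from $P$ alone. Its contribution to the coefficient of $P^\mu$, and hence to $F$, is
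therefore a sum of terms
\be
(P\cdot q)^j/s^k\;,\qquad2k=j+n+1\;.
\ee
Each derivative supplies at most one vector $P$. The Dirac string supplies at most one more, because
it decomposes into antisymmetrized products of $\gamma$ matrices. One of these vectors carries the
free index $\mu$, so that $j\leq n$ and hence $k\geq j+1$. Since $2P\cdot q=M^2+s$, each term is a
combination of the powers $s^{-k},\ldots,s^{j-k}$. All these powers are negative, and their averages
over the circle vanish.

Thus $\Sigma=1+{\cal O}(\alpha_s)$. Neither an LCDA of any twist nor a $\Lambda_{QCD}/m_b$
correction enters at tree level. The three-particle contribution of Ref.~\cite{huang2} begins with
operators of dimension five. It affects $\Sigma$ only at order $\alpha_s(M\Lambda_{QCD}/s_0)^2$.

The $n=0$ term in Eq.~(\ref{ops}) is proportional to $q^\mu$ and does not contribute to $F$. The
one-loop coefficient of the leading operator is therefore finite. With $a=\alpha_sC_F/4\pi$,
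$z=s/M^2$ and $L=\ln(-z-i0)$, the calculation in Appendix A gives
\be
F^{(1)}=a\left[\frac{1+z^2}{(1-z)^3}\left(L^2+\pi^2\right)+\frac{2(1+z)}{(1-z)^2}\,L
+\frac{2}{1-z}\right].\label{F1}
\ee
We write its circle average as $aG(z_0)$, with $z_0=s_0/M^2$. Differentiating Eq.~(\ref{fesr}) gives
\be
z\frac{dG}{dz}=-\frac{\im F^{(1)}}{\pi a}=2\left[\frac{(1+z^2)\ln z}{(1-z)^3}
+\frac{1+z}{(1-z)^2}\right].\label{dG}
\ee
For $z\to0$ the average can be taken directly, and equals $\ln^2z+2\ln z+2+2\pi^2/3$. The solution
with this limit is
\be
G(z)=\ln^2z-2\ln z\ln(1-z)-2\,{\rm Li}_2(z)+\frac{2\ln z}{(1-z)^2}+\frac{2}{1-z}+\frac{2\pi^2}{3}\;.
\ee
The first power correction involves only $\bar\Lambda=M-m_b$. It is obtained in Appendix B at
leading order in $s_0/M^2$. Including it, we arrive at
\be
\Sigma(s_0)=1-\frac{\alpha_sC_F}{4\pi}\left[G\left(\frac{s_0}{M^2}\right)
+\frac{4\bar\Lambda M}{3s_0}\ln\frac{M^2}{s_0}\right].\label{Sigma}
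\ee
The omitted terms are of order $\alpha_s^2$, $\alpha_s\Lambda_{QCD}/M$ and
$\alpha_s(M\Lambda_{QCD}/s_0)^2$. Eqs.~(\ref{sumU}) and (\ref{Sigma}) are our main result.

For binned data we also need the next moment, which is minus the circle average of $sF(s)$. Its
tree-level value follows from Eq.~(\ref{FLO}) and $\int d\omega\,\omega\phi_-=2\bar\Lambda/3$
\cite{gn}. Its one-loop term is the integral of $\im F^{(1)}/\pi$. Together they give
\bea
\Sigma_1(s_0)&\equiv&\frac1\pi\int_{4m_\pi^2}^{s_0}ds\,\im F
=\frac23\bar\Lambda M+aM^2G_1(z_0)+{\cal O}(\alpha_s\bar\Lambda M,\Lambda_{QCD}^2)\;,\nn\\
G_1(z)&=&2\left[{\rm Li}_2(z)+\ln z\ln(1-z)-\frac{z}{1-z}-\frac{z^2\ln z}{(1-z)^2}\right].
\eea

\subsection{Numerical values}

Table I lists the results for $M=5.279$ GeV, $\bar\Lambda=0.5\pm0.1$ GeV and $\alpha_s=0.27\pm0.08$.
The range of $\alpha_s$ covers the scales from $1.5$ GeV to $m_b$. We assign a $100\%$ error to the
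power correction in $\Sigma$, and a further $30\%$ error to the first term of $\Sigma_1$. To estimate
the violation of duality we use $e^{-s_0/(M\omega_0)}$ with $\omega_0=0.45$ GeV. This is the part of
an exponential LCDA that lies above $s_0$ and is invisible to the OPE. It equals $0.08$ and $0.03$ for
the two values of $s_0$. The errors are added in quadrature.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
~$s_0$ (GeV$^2$)~&~$G(z_0)$~&~$aG(z_0)$~&~$\bar\Lambda$ term~&$\Sigma$&~$\Sigma_1$ (GeV$^2$)~\\
\hline
6&5.30&0.152&0.026&~$0.82\pm0.10$~&$2.5\pm0.7$\\
8&4.57&0.131&0.016&$0.85\pm0.06$&$2.6\pm0.7$\\
\hline
\end{tabular}
\end{center}
\caption{The two corrections in Eq.~(\ref{Sigma}) and the resulting moments of the annihilation
spectrum.}
\end{table}

It is instructive to see how the sum rule is saturated. A narrow $\rho$ or $\omega$ contributes
$f_VA_0^{BV}(0)/(2f_B)$ to $\Sigma$. We take $f_\rho=0.213$ GeV, $f_\omega=0.197$ GeV,
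$A_0^{B\rho}(0)\simeq0.36$ and $A_0^{B\omega}(0)\simeq0.33$ from Ref.~\cite{bsz}, and $f_B=0.190$ GeV.
The two poles then give about $0.37$, which is less than half of $\Sigma$. A model containing only
the $\rho$ and $\omega$ therefore misses about half of the annihilation term.

\section{$B\to\pi l^+l^-$ process}

We now apply the sum rule to the CP-odd rate difference. The axial amplitude is the same in modulus
for $B^-$ and $B^+$. From Eq.~(\ref{VA}), the vector amplitudes satisfy, without approximation,
\be
|V_{B^-}|^2-|V_{B^+}|^2=-4f_+\Big\{\im\big[r\,(\re c+y)^*\big]\,\im U
-\im c\,\big(\im r\;\re U+f_+\,\im y\big)\Big\}\;.\label{diff}
\ee
The term $|U|^2$, which is large at the resonances and has no simple dual description, has cancelled.
This is why a linear sum rule can be used across the peaks.

Let us first take $c$ real and constant, and define
\be
\Delta{\rm BR}=\int_{0.1~{\rm GeV}^2}^{s_0}ds\left[\frac{d{\rm BR}(B^-\to\pi^-\mu^+\mu^-)}{ds}
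-\frac{d{\rm BR}(B^+\to\pi^+\mu^+\mu^-)}{ds}\right].
\ee
The spectral weight between $4m_\pi^2$ and $0.1~{\rm GeV}^2$ is negligible. Eqs.~(\ref{rate}) and
(\ref{diff}) give
\be
\Delta{\rm BR}=4Nf_+(0)\,\im\big[\lambda_u^*\lambda_t\,(c+y)\big]\,I\;,\qquad
I=\int ds\,w(s)\,\im U(s)\;,\label{dbr}
\ee
where $w(s)=(1-s/M^2)^3f_+(s)/f_+(0)$. We use the form factor shape of Refs.~\cite{hou,sm},
\be
f_+(s)=\frac{f_+(0)}{(1-s/M_{B^*}^2)(1-0.53\,s/M^2)}\;.
\ee
With this shape $w(s)=1-bs$ to within $0.01$ for $s<8~{\rm GeV}^2$, where $b=0.0515~{\rm GeV}^{-2}$.
Hence
\be
I=-\frac{16\pi^3}{3}\,a_1f_Bf_\pi\left(\Sigma-b\,\Sigma_1\right)+I_{\rm rest}\;.\label{I}
\ee
If the events are weighted with $1/w(s)$, the moment $\Sigma_1$ is not needed. For
$s_0=6~{\rm GeV}^2$, Table I gives $\Sigma-b\Sigma_1=0.70\pm0.10$. With $f_\pi=0.1302$ GeV
\cite{pdg}, the first term of Eq.~(\ref{I}) is $-2.93\pm0.44~{\rm GeV}^2$.

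The term $I_{\rm rest}$ comes from the up and charm quark loops and is not fixed by our sum rule. At
next-to-leading order the non-annihilation part of $\im{\cal C}^{(u)}_{9,\pi}$ is $-0.11$ at
$s=2~{\rm GeV}^2$ and $-0.21$ at $s=5~{\rm GeV}^2$ \cite{hou}. These small values result from a
cancellation, and they omit soft effects in the charm loop. We therefore adopt $-0.15\pm0.25$ for the
average over the whole interval. Since $wf_+\simeq f_+(0)$ there, we find
$I_{\rm rest}=-0.23\pm0.38~{\rm GeV}^2$ for $f_+(0)=0.26$, and $I=-3.16\pm0.58~{\rm GeV}^2$.

It remains to estimate the terms neglected by taking $c$ real and constant. The smooth part of
$\im c$ is about $0.06$ \cite{hou}. Its effect on the SM value, like that of $\im a_1$, is of order
$1\%$. The function $c$ also contains a penguin annihilation term $\kappa U_{\rm ann}/f_+$, with
$|\kappa|\simeq0.03$ \cite{hou}. For real $\kappa$ its product with $U_{\rm ann}$ cancels in
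Eq.~(\ref{diff}). What survives at the peaks is the direct CP violation of
$B^\pm\to\pi^\pm(\rho^0,\omega)$. These channels contribute about $10^{-9}$ to the dimuon branching
ratio, and their measured asymmetries are consistent with zero at the $5\%$ level \cite{pdg}. We
assign an error of $0.15\times10^{-9}$ for this effect.

The remaining inputs are $\alpha=1/133$ and $\tau_{B^\pm}=1.638$ ps, which give
$N=5.99\times10^{-6}~{\rm GeV}^{-2}$, and the Jarlskog invariant
$\im(\lambda_u^*\lambda_t)=3.12\times10^{-5}$ \cite{pdg}. For the interval $[0.1,6]~{\rm GeV}^2$ we
obtain
\be
\Delta{\rm BR}=-(2.4\pm0.5)\times10^{-9}\left(\frac{f_+(0)}{0.26}\right)
\left(1+\frac{\re y+\epsilon\,\im y}{3.95}\right).\label{final}
\ee
The error does not include that of $f_+(0)$. The coefficient $\epsilon$ is small because $r$ is
almost purely imaginary, $r\simeq-0.42\,i$. From Eq.~(\ref{diff}),
\be
\epsilon=-\frac{\re(r+\kappa)}{\im r}-\frac{1}{I\,\im r}\int ds\,wf_+\,\im c_{\rm smooth}\;,
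\ee
and the above inputs give $|\epsilon|\lesssim0.3$. A non-perturbative shift of $\re c$ would be
indistinguishable from $\re y$ in this observable, as in any determination of $C_9$.

Eq.~(\ref{final}) holds for both leptoquarks. It is particularly useful for $X(3,2,7/6)$. The
short-distance rate in that model is proportional to
$c^2+C_{10}^2+2(c+C_{10})\re y+2|y|^2$, and is almost blind to the sign of $\re y$. The CP-odd
difference determines this sign. The quoted hadronic error corresponds to $\pm0.8$ in $\re y$, or
$5\times10^{-10}~{\rm GeV}^{-2}$ in the product of couplings over $M_S^2$. This is well below the range
$(1.5-3.9)\times10^{-9}~{\rm GeV}^{-2}$ considered in Ref.~\cite{sm}. The quantity $\Delta{\rm BR}$ is
the sum of $2A_{CP}\,\overline{\rm BR}$ over the three lowest bins of Ref.~\cite{lhcb26}, where
$\overline{\rm BR}$ is the CP-averaged branching ratio in a bin. We do not fit those data here.

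The term $I_{\rm rest}$ can be removed with the neutral mode, because it does not depend on the
spectator. For $B^0\to\pi^0\mu^+\mu^-$ the factor $Q_ua_1$ is replaced by $a_2/3$, where
$a_2=C_2/3+4C_1/9$ at leading order \cite{hou}. The combination
$\Delta{\rm BR}(B^\pm)-2(\tau_{B^\pm}/\tau_{B^0})\,\Delta{\rm BR}(B^0)$ is then given by
Eqs.~(\ref{dbr}) and (\ref{I}) with $a_1\to a_1-a_2/2$ and $I_{\rm rest}=0$.

\section{Conclusion}

We have reconsidered the CP and isospin asymmetries of $B\to(\pi,K)\mu^+\mu^-$ in the scalar
leptoquark models of Ref.~\cite{sm}. The weak annihilation contribution to the integrated CP-odd rate
difference of $B^\pm\to\pi^\pm\mu^+\mu^-$ is fixed by the spectator charge and the decay constants. The
sum rule has no tree-level power corrections, and its one-loop correction is about $-15\%$. It removes
the dependence of this term on the $B$ meson distribution amplitudes, which is present in
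Refs.~\cite{sm,hou,huang1,huang2}, and it covers the resonance region without a model of the spectrum.
The resulting prediction is linear in the leptoquark coupling and applies to an interval that has
already been measured.

The sum rule assumes analyticity and duality at $s_0$, and the numerical errors are estimates rather
than bounds. The largest ones come from duality, higher orders in $\alpha_s$ and the non-annihilation
loops. Only the integral of the spectrum is predicted, and not its shape.

For the isospin asymmetry of $B\to K\mu^+\mu^-$, we have obtained bounds that hold for all complex
couplings. They keep the asymmetry at the percent level, so that a large isospin effect, if it were
observed again, could not be attributed to these leptoquarks.

\appendix
\section{One-loop amplitude for the $B\to\gamma^*$ transition}

Here we derive Eq.~(\ref{F1}). One-loop $B\to\gamma^*$ form factors at hard $q^2$ were obtained for
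general weak-current virtuality in Ref.~\cite{www}. The case needed here is short enough to be
calculated directly.

We set $m_b=M=1$, so that $P^2=1$ and $2P\cdot q=1+s$, and take the antiquark at zero momentum. The
loop corrections to the local HQET operators are then scaleless. The spinors are replaced by
$u\bar v\to(1+\sla P)\gamma_5$. Dropping a common factor, the tree graphs with the photon on the $b$
line and on the $u$ line are
\be
t_b^\mu=-{\rm Tr}\big[(\sla p+1)\gamma^\mu(1+\sla P)\big]=-4(P+p)^\mu\;,\qquad
t_u^\mu=\frac{{\rm Tr}\big[\gamma^\mu\sla q\,(1-\sla P)\big]}{s}=\frac{4q^\mu}{s}\;.
\ee
The first corresponds to $F_b=1$. Hence $F$ is one eighth of the coefficient of $P^\mu$ in $t_u^\mu$,
and terms proportional to $q^\mu$ can be dropped. We denote equality up to such terms by $\doteq$.

The self-energies, the counterterms and the photon vertex correction give only $q^\mu$ terms. In
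Feynman gauge this leaves the weak vertex correction and the box,
\be
t_u^{\mu}\doteq a\int\frac{d^dl}{i\pi^{d/2}}\,\frac{1}{l^2(q+l)^2D}
\left[\frac{N_V^\mu}{s}+\frac{N_B^\mu}{l^2}\right],\qquad D=l^2+2P\cdot l\;.
\ee
The numerators are
\bea
N_V^\mu&=&{\rm Tr}\big[\gamma^\mu\sla q\gamma^\alpha(\sla q+\sla l)(\sla P+\sla l-1)\gamma_\alpha
(1-\sla P)\big]\doteq8\big[R^\mu-sP^\mu\big]\;,\nn\\
N_B^\mu&=&{\rm Tr}\big[\gamma^\alpha\sla l\gamma^\mu(\sla q+\sla l)(\sla P+\sla l-1)\gamma_\alpha
(1-\sla P)\big]\doteq8\big[R^\mu+l^2(l-P)^\mu+D\,l^\mu\big]\;,
\eea
where $R^\mu=(P\cdot q)\,l^\mu-(q\cdot l)\,P^\mu$. We have set $d=4$ in the traces, which is allowed
because the ultraviolet pole multiplies $q^\mu$. The infrared divergence of the box occurs only in the
part of $l^\mu$ along $P^\mu$, and it cancels in $R^\mu$. The term $D\,l^\mu$ integrates to a multiple
of $q^\mu$.

We introduce Feynman parameters $x_1$ for $(q+l)^2$ and $x_2$ for $D$, so that
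$l\to l-x_1q-x_2P$. Under this shift $R^\mu\to x_1sP^\mu$, up to $q^\mu$ terms. With $\sigma=-s$ and
$\Delta=x_2(x_1+x_2)+\sigma x_1(1-x_1-x_2)$, the two graphs give
\be
F^{(1)}=a\int dx_1dx_2\left[\frac{1-x_1}{\Delta}+\frac{1+x_2}{\Delta}
-\frac{\sigma x_1(1-x_1-x_2)}{\Delta^2}\right].
\ee
The first term is the vertex correction, and the other two come from the box. Setting $x_1=u(1-t)$
and $x_2=ut$, we find
\be
\frac{F^{(1)}}{a}=2I_0-I_1+2I_2+\sigma\frac{dI_0}{d\sigma}\;,\qquad
\{I_0,I_1,I_2\}=\int_0^1du\int_0^1dt\,\frac{\{1,u,ut\}}{h}\;,\label{FI}
\ee
where $h=ut+\sigma(1-u)(1-t)$. The substitution $u=1/(1+X)$, $t=1/(1+Y)$ gives
\be
I_0=\int_0^\infty\frac{dX\,dY}{(1+X)(1+Y)(1+\sigma XY)}
=\int_0^\infty\frac{dx\,\ln x}{(x+\sigma)(x-1)}=\frac{\pi^2+\ln^2\sigma}{2(1+\sigma)}\;.
\ee
Integrating $(\partial_th)/h$ and $h/h$ over the unit square gives the relations
\be
(1+\sigma)I_1=\sigma I_0-\ln\sigma\;,\qquad(1+\sigma)I_2=1+2\sigma I_1-\sigma I_0\;.
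\ee
Inserting these into Eq.~(\ref{FI}), we obtain
\be
\frac{F^{(1)}}{a}=\frac{2(1+\sigma^2)}{(1+\sigma)^2}\,I_0+\frac{2(1-\sigma)}{(1+\sigma)^2}\ln\sigma
+\frac{2}{1+\sigma}\;,
\ee
which is Eq.~(\ref{F1}) with $\sigma=-z$.

\section{Comparison with factorization and the first power correction}

For $|s|\ll M^2$, the one-loop factorization formula of Refs.~\cite{ws,huang1} can be written in terms
of $E=-s/M$ and $x=\omega/E$ as
\be
1-F=\frac{{\cal F}_B}{f_B}\,C\int_0^\infty d\omega\left[\frac{J}{1+x}\,\phi_-(\omega)
+a\,\frac{\ln(1+x)}{x}\,\phi_+(\omega)\right].\label{scet}
\ee
The three-particle term does not contribute at the orders considered here. With $l_M=\ln(\mu/M)$ and
$L_J=\ln[\mu^2/(M(\omega+E))]$, the HQET decay constant, the hard function and the jet function are
\bea
{\cal F}_B/f_B&=&1+a\,(3l_M+2)\;,\qquad C=1-a\left(2l_M^2+5l_M+6+\frac{\pi^2}{12}\right),\nn\\
J&=&1+a\left[L_J^2-2L_J\ln(1+x)-\ln^2(1+x)+\left(\frac2x-1\right)\ln(1+x)-1-\frac{\pi^2}{6}\right].
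\eea
The short-distance expansion of $\phi_-$ \cite{bf,fls} begins with
\be
\int_0^\infty d\omega\,e^{-\omega t}\phi_-(\omega)=1-a\left(2L_t^2-2L_t+\frac{5\pi^2}{12}\right),
\qquad L_t=\ln(t\mu e^{\gamma_E})\;.
\ee
With $l_E=\ln(\mu/E)$, its Laplace transform is
$\int d\omega\,\phi_-/(1+x)=1-a(2l_E^2-2l_E+3\pi^2/4)$.

At leading order in $\Lambda_{QCD}/E$ we may set $x=0$ in the explicit ${\cal O}(a)$ terms of
Eq.~(\ref{scet}). Then $J=1+a[(l_E+l_M)^2+1-\pi^2/6]$, and the $\phi_+$ term equals $a$. Adding all
contributions and using $L=l_M-l_E$, we find
\be
F=a\left(L^2+2L+2+\pi^2\right).
\ee
The scale $\mu$ has cancelled. The result agrees with the limit $z\to0$ of Eq.~(\ref{F1}), including
the constant, which is an independent check of Appendix A.

At the next order, $F$ contains the term $(2\bar\Lambda/3E)[1+a\,g]$. The function $g$ is independent
of $\mu$, and so depends only on $L$. The LCDAs do not depend on $M$, so the $M$ dependence of $g$ can
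be read from ${\cal F}_BC$ and $J$ alone. The coefficient of $-x$ in $J/(1+x)$ is
$1+a[(l_E+l_M)^2+4(l_E+l_M)+{\rm const}]$, and ${\cal F}_BC/f_B$ adds $a(-2l_M^2-2l_M+{\rm const})$.
The $M$-dependent part of $g$ is therefore $-l_M^2+2l_El_M+2l_M$, which fixes
\be
g=-L^2+2L+{\rm const}\;.
\ee
On the circle we have $E=(s_0/M)e^{i\theta}$ and $L=\ln z_0+i\theta$. The averages of $e^{-i\theta}$,
$e^{-i\theta}L$ and $e^{-i\theta}L^2$ are $0$, $1$ and $2\ln z_0+2$, respectively. The unknown
constant drops out, and the contribution to $\overline F$ is
$-(4a\bar\Lambda M/3s_0)\ln z_0$, as used in Eq.~(\ref{Sigma}).

\end{document}
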